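\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\la}{\lambda}
\newcommand{\dfn}[1]{{\bf #1}}

\title[Reading the auguries]{Reading the auguries: A short proof of the amortized Julia-Carath\'eodory theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an analytic map from the upper half plane to its closure. Pascoe, Sargent and Tully-Doyle showed that $\gamma$-regularity of $f$, an integrability condition on its Nevanlinna measure, is detected by averages of the Julia quotient over segments approaching the boundary tangentially. We give a short proof of all three parts of their theorem, starting from the Nevanlinna representation. One inequality controls both the Julia quotient and its averages, and one observation about increasing functions supplies all of the decay estimates.
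\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Pi$ be the open upper half plane, let $f:\Pi\to\cc\Pi$ be analytic, and let $\tau\in\R$. The \dfn{Julia quotient} of $f$ is
\[
J_f(z)=\frac{\im f(z)}{\im z}.
\]
The relation between bounds on $J_f$ and nontangential differentiability at $\tau$ goes back to G.~Julia \cite{ju20}, C.~Carath\'eodory \cite{car29} and R.~Nevanlinna \cite{nev22}. Bolotnikov and Kheifets \cite{bk06} detect regularity of higher order, on the disk, by differentiating the quotient. Pascoe, Sargent and Tully-Doyle \cite{pst} detect it by enlarging the region of approach. We recall their definitions.

For $\la:[0,\infty)\to[0,\infty)$, the \dfn{$\la$-Stolz region} at $\tau$ is
\[
S^\la_\tau=\{\tau+x+iy\in\Pi : |x|\le r \text{ and } y\ge\la(r) \text{ for some } r>0\},
\]
and the \dfn{amortized Julia quotient} is the mean
\[
AJ^\tau_{f,\la}(d)=\frac1{2d}\int_{-d}^d J_f(\tau+x+i\la(d))\,\dd x .
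\]
When we call this mean bounded as $d\to0$, we require that it be defined, that is, that $\la(d)>0$ for all small $d>0$.

Fix an increasing function $\gamma:[0,\infty)\to[0,\infty)$ which is positive on $(0,\infty)$ and is $O(t^2)$. (Throughout, ``increasing'' is meant in the weak sense, $1/0=\infty$, and the symbols $O$ and $o$ refer to limits at $0$.) The \dfn{Nevanlinna measure} $\mu_f$ is the weak limit of $\im f(x+iy)\,\dd x$ as $y\downarrow0$. The function $f$ is \dfn{$\gamma$-regular} at $\tau$ if, for some $C>0$, the function $1/\gamma(C|t-\tau|)$ is $\mu_f$-integrable near $\tau$. A function $\la$ is a \dfn{$\gamma$-augury} if $\la(t)=o(t)$ and, for some $c>0$, the function $t\la(ct)$ is integrable on $(0,1)$ against
\begin{equation}\label{nu}
\dd\nu=\frac{\dd\gamma}{\gamma^2}=-\dd\Big(\frac1\gamma\Big).
\end{equation}
If $\gamma$ has jumps, the last expression defines the middle one, as in the proof of \cite[Theorem 4.3]{pst}; see Section \ref{commentary}. We do not assume that $\gamma$ is continuous or that $\la$ is monotone.

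\begin{theorem}[Pascoe, Sargent, Tully-Doyle {\cite[Theorem 1.1]{pst}}]\label{main}
Let $f$, $\tau$ and $\gamma$ be as above.
\begin{enumerate}
\item The function $f$ is $\gamma$-regular at $\tau$ if and only if $AJ^\tau_{f,\la}(d)$ is bounded as $d\to0$ for some $\gamma$-augury $\la$.
\item If $\sqrt{\gamma}$ is a $\gamma$-augury, then the following are equivalent:
\begin{enumerate}
\item $f$ is $\gamma$-regular at $\tau$;
\item for some $C,D>0$, $J_f(z)$ is bounded as $z\to\tau$ in $S_\tau^{\sqrt{D\gamma(Ct)}}$;
\item for some $C,D>0$,
\[
\limsup_{t\to0}J_f(\tau+t+iD\gamma(C|t|))<\infty .
\]
\end{enumerate}
\item If $\gamma(t)/t$ is a $\gamma$-augury, then $f$ is $\gamma$-regular at $\tau$ if and only if $AJ^\tau_{f,\gamma(Ct)/(Ct)}(d)$ is bounded as $d\to0$ for some $C>0$.
\end{enumerate}
\end{theorem}

Our proof is organized around the observation that \emph{an increasing $\nu$-integrable function is $o(\gamma)$}. Applied to the mass that $\mu_f$ gives to intervals about $\tau$, it yields the decay needed in all three parts. Applied to the hypothesis of Part (2), it shows that $\gamma^2$ dominates a dilate of $\gamma$, which is why (b) and (c) are equivalent.

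Part (1) is Theorem \ref{partone} below. Parts (2) and (3) are Corollaries \ref{parttwo} and \ref{partthree}.

\section{Background and earlier work}

\subsection{The Nevanlinna representation}
Apart from basic measure theory, we use only the following classical result \cite{nev22}; see also \cite[Chapter II]{don74}.

\begin{theorem}[Nevanlinna]
If $f:\Pi\to\cc\Pi$ is analytic, then
\[
f(z)=a+bz+\int_\R\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\dd\mu(t),
\]
where $a\in\R$, $b\ge0$, and $\mu=\mu_f/\pi$ is a positive measure against which $1/(1+t^2)$ is integrable.
\end{theorem}

Taking imaginary parts gives
\begin{equation}\label{J}
J_f(x+iy)=b+\int_\R\frac{\dd\mu(t)}{(t-x)^2+y^2}.
\end{equation}
From now on we translate so that $\tau=0$, and we write
\[
m(r)=\mu\big((-r,r)\big),\qquad \alpha=b+\int_\R\frac{\dd\mu(t)}{t^2}\in[0,\infty].
\]

\subsection{Comparison with the original proof}
The outline of our proof of Part (1) comes from \cite{pst}. We owe to that paper the layer cake formula, the choice $\la(d)=m(2d)/d$, and the comparison of $AJ^0_{f,\la}$ with $m$, known there as the augur lemma. The use of monotonicity on vertical lines in Part (2) is also from \cite{pst}. We prove everything we use. The simplifications are as follows.
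\begin{itemize}
\item The reduction of $f$ to a compactly supported Cauchy transform, with its analytic continuation argument \cite[Lemmas 3.1--3.4]{pst}, is not needed. The constant $\alpha$ absorbs everything away from the origin.
\item The averaged and pointwise upper estimates \cite[Lemma 4.1, Theorem 5.1(1)]{pst} become the mean and the supremum of the single inequality \eqref{local}. The lower estimate requires no evaluation of an integral.
\item Lemma \ref{tail} replaces both the Riemann sum argument of \cite[Lemma 4.2]{pst} and the separate mass estimates in \cite[Theorem 5.1(1),(2)]{pst}.
\end{itemize}

We also fill in two steps. First, $m(2d)/d$ may vanish, in which case it cannot serve as a height. Second, \cite{pst} derives the equivalence of (b) and (c) from monotonicity on vertical lines. As the curve in (c) lies below the region in (b), that argument gives only (c)$\Rightarrow$(b). Corollary \ref{square} lets us prove the statement as printed.

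\subsection{Later work}
Pascoe and Tully-Doyle \cite{pt} extend the augur lemma to more general quotients, and they too work with the whole measure $\mu$. For the Julia quotient, however, the error term in \cite[Theorem 2.1]{pt} has order $d^{-2}$, so that estimate does not give Theorem \ref{main}. Splitting a kernel into near and far parts, as in \eqref{local}, is standard. For its use in general approach regions of the disk, without averaging, see Luo and Malman \cite{lm} and the work of Duan, Li and Mashreghi described there.

\section{Elementary properties of auguries}

It is immediate from the definition that if $\la$ is a $\gamma$-augury, then so is $D\la(Ct)$ for all $C,D>0$. We write $\gamma_-$ and $\gamma_+$ for the left and right limits of $\gamma$.

\begin{lemma}\label{cake}
The function $f$ is $\gamma$-regular if and only if $m(ct)$ is $\nu$-integrable for some $c>0$.
\end{lemma}
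\begin{proof}
By Tonelli's theorem,
\[
\int_{(0,1)} m(ct)\,\dd\nu(t)=\int_{|s|<c}\Big(\frac1{\gamma_+(|s|/c)}-\frac1{\gamma_-(1)}\Big)\dd\mu(s).
\]
The right side is finite exactly when $1/\gamma_+(|s|/c)$ is $\mu$-integrable near $0$. Now use $\gamma(u)\le\gamma_+(u)\le\gamma(2u)$.
\end{proof}

\begin{lemma}[The tail lemma]\label{tail}
If $g\ge0$ is increasing and $\nu$-integrable, then $g=o(\gamma)$.
\end{lemma}
\begin{proof}
For $0<r<\delta<1$,
\[
g(r)\Big(\frac1{\gamma(r)}-\frac1{\gamma_-(\delta)}\Big)\le g(r)\,\nu\big([r,\delta)\big)\le\int_{(0,\delta)}g\,\dd\nu .
\]
The left side is at least $g(r)/(2\gamma(r))$ once $r$ is small, and the right side tends to $0$ with $\delta$.
\end{proof}

We apply the tail lemma first to $m$ and then to $\gamma$.

\begin{corollary}\label{decay}
If $f$ is $\gamma$-regular, then $\alpha<\infty$, and there is a $C>0$ such that $m(2t/C)$ is $\nu$-integrable and $m(2d)=o(\gamma(Cd))$.
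\end{corollary}
\begin{proof}
Since $\gamma=O(t^2)$, regularity makes $1/t^2$ $\mu$-integrable near $0$, so $\alpha<\infty$. Take $c$ from Lemma \ref{cake}, set $C=2/c$, and apply Lemma \ref{tail} to $g(t)=m(ct)$.
\end{proof}

\begin{corollary}\label{square}
If $\sqrt\gamma$ is a $\gamma$-augury, then $\gamma(t)=O(\gamma(Bt)^2)$ for some $B>0$.
\end{corollary}
\begin{proof}
The increasing function $t\sqrt{\gamma(ct)}$ is $\nu$-integrable for some $c>0$, and we may take $c<1$. By Lemma \ref{tail},
\begin{equation}\label{step}
\gamma(ct)=o\big(\gamma(t)^2/t^2\big).
\end{equation}
As $\gamma=O(t^2)$, it follows that $\gamma(ct)\le c^3\gamma(t)$ on some interval $(0,\delta]$. Hence $\gamma(t)/t^3$ is bounded on $(0,\delta]$ by its supremum over $[c\delta,\delta]$. Using \eqref{step} twice, we get $\gamma(c^2t)=O(\gamma(t)^4/t^6)=O(\gamma(t)^2)$. Take $B=c^{-2}$.
\end{proof}

\section{The local estimate and the amortized theorem}

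The next lemma is the only upper estimate for $J_f$ that we need.

\begin{lemma}\label{upper}
For all $d,y>0$,
\begin{align}
\sup_{|x|\le d}J_f(x+iy)&\le4\alpha+\frac{m(2d)}{y^2},\label{sup}\\
\frac1{2d}\int_{-d}^dJ_f(x+iy)\,\dd x&\le4\alpha+\frac{\pi\, m(2d)}{2dy}.\label{mean}
\end{align}
\end{lemma}
\begin{proof}
Let $|x|\le d$. If $|t|\ge2d$, then $|t-x|\ge|t|/2$. So \eqref{J} gives
\begin{equation}\label{local}
J_f(x+iy)\le4\alpha+\int_{|t|<2d}\frac{\dd\mu(t)}{(t-x)^2+y^2}.
\end{equation}
The kernel is at most $1/y^2$, and its integral over $x\in\R$ is $\pi/y$.
\end{proof}

We can now prove Part (1) of Theorem \ref{main}.

\begin{theorem}\label{partone}
The function $f$ is $\gamma$-regular if and only if $AJ^0_{f,\la}(d)$ is bounded as $d\to0$ for some $\gamma$-augury $\la$.
\end{theorem}
\begin{proof}
($\Leftarrow$): For small $d$, the height $y=\la(d)$ lies in $(0,d]$. Each $t\in(-d,d)$ is then an endpoint of an interval of length $y$ inside $[-d,d]$, and $(t-x)^2+y^2\le2y^2$ for $x$ in that interval. Integrating \eqref{J} in $x$, we obtain
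\[
AJ^0_{f,\la}(d)\ge\frac1{2d}\cdot\frac y{2y^2}\cdot m(d)=\frac{m(d)}{4d\la(d)}.
\]
Thus $m(ct)=O(t\la(ct))$, where $c$ is the constant in the definition of the augury. Since $\nu$ is finite away from $0$, the function $m(ct)$ is $\nu$-integrable, and Lemma \ref{cake} applies.

($\Rightarrow$): We may assume that $m(r)>0$ for all $r>0$, since adding the measure $\gamma(|t|)\,\dd t$ on $[-1,1]$ to $\mu$ increases $J_f$ and preserves $\gamma$-regularity (take $C\ge1$ in the definition). Put $\la(d)=m(2d)/d$ and $\la(0)=0$. With $C$ as in Corollary \ref{decay}, the function $t\la(t/C)=C\,m(2t/C)$ is $\nu$-integrable, and $\la(d)=o(\gamma(Cd)/d)=o(d)$. So $\la$ is a $\gamma$-augury. By \eqref{mean}, $AJ^0_{f,\la}(d)\le4\alpha+\pi/2<\infty$.
\end{proof}

\section{Prescribed regions of approach}

Parts (2) and (3) follow by substituting heights determined by $\gamma$ into Lemma \ref{upper}.

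\begin{corollary}\label{parttwo}
If $\sqrt\gamma$ is a $\gamma$-augury, then conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem \ref{main} are equivalent.
\end{corollary}
\begin{proof}
(a)$\Rightarrow$(c): By Corollaries \ref{decay} and \ref{square}, $\alpha<\infty$ and $m(2d)=o(\gamma(BCd)^2)$. Apply \eqref{sup} with $d=|t|$ and $y=\gamma(BC|t|)$.

(c)$\Rightarrow$(b): By \eqref{J}, $J_f(x+iy)$ decreases in $y$. So for some $\delta>0$ it is bounded on the set where $0<|x|<\delta$ and $y\ge D\gamma(C|x|)$. By continuity, the same bound holds for $x=0$ and $y>0$. These points include all points of $S_0^{\sqrt{D\gamma(Ct)}}$ near $0$, because $\gamma$ is increasing and $\sqrt u\ge u$ for $0\le u\le1$.

(b)$\Rightarrow$(a): The function $\la(t)=\sqrt{D\gamma(Ct)}$ is a $\gamma$-augury. The segments $[-d,d]+i\la(d)$ lie in $S^\la_0$ and shrink to $0$, so $AJ^0_{f,\la}(d)$ is bounded as $d\to0$. Apply Theorem \ref{partone}.
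\end{proof}

\begin{corollary}\label{partthree}
If $\gamma(t)/t$ is a $\gamma$-augury, then $f$ is $\gamma$-regular if and only if $AJ^0_{f,\gamma(Ct)/(Ct)}(d)$ is bounded as $d\to0$ for some $C>0$.
\end{corollary}
\begin{proof}
If $f$ is $\gamma$-regular, take $C$ from Corollary \ref{decay} and put $y=\gamma(Cd)/(Cd)$ in \eqref{mean}. The right side is $4\alpha+o(1)$. The converse follows from Theorem \ref{partone}, since $\gamma(Ct)/(Ct)$ is a $\gamma$-augury.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Commentary}\label{commentary}

We close with two remarks on the statement. Neither is used in the proof.

\subsection{The curve in Part (2)}
One may replace the height $D\gamma(C|t|)$ in (c) by its square root. The new curve lies in the region in (b), so the new condition follows from (b). It implies (b) by the same monotonicity argument as before.

\subsection{Weights with jumps}
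At a jump of $\gamma$, Equation \eqref{nu} reads $\gamma^2$ as $\gamma_-\gamma_+$. If one divides $\dd\gamma$ by the pointwise value of $\gamma^2$ instead, Part (1) can fail.

To see this, let $t_n=2^{-n^2}$ for $n\ge0$, let $\gamma=t_{n+1}^2$ on $[t_{n+1},t_n)$, and let $\gamma=1$ on $[1,\infty)$. Let $\mu$ have mass $t_{n+1}^2$ at each point $s_n=\sqrt{t_nt_{n+1}}$, and take $b=0$. For every $C>0$ we have $\gamma(Cs_n)=t_{n+1}^2$ when $n$ is large, so $f$ is not $\gamma$-regular.

On the other hand, $\alpha=\sum t_{n+1}/t_n$ is finite. Hence $\la(d)=m(2d)/d$ is $o(d)$, as $m(r)\le r^2\int_{|t|<r}t^{-2}\,\dd\mu(t)$, and $AJ^0_{f,\la}$ is bounded by \eqref{mean}. With the pointwise reading, $\dd\gamma/\gamma^2$ is carried by the points $t_n$, with masses at most $t_n^{-2}$. Since $t_n\la(t_n/2)=2m(t_n)\le4t_{n+1}^2$ and $\sum t_{n+1}^2/t_n^2<\infty$, the function $\la$ would count as a $\gamma$-augury.

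\end{document}
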